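\documentclass[aps,prresearch,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\K}{\widetilde{\mathcal K}}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact non-linear static density response of the ideal electron gas\\ at all orders and harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static density response of the ideal uniform electron gas to a harmonic potential is solved at every order in the amplitude, every harmonic and every temperature. Each response function is shown to be a finite expression in the Lindhard function and its derivatives, generated by an explicit algebraic recursion. This includes all off-diagonal functions, whose order exceeds their harmonic and for which earlier perturbative treatments met divergences. In particular, we obtain the cubic response at the first harmonic, $\chi_0^{(1,3)}(q)$, in closed form for all wavenumbers, and extend the result to two modes at an arbitrary angle. The corresponding fourth-order kernel of the non-interacting free-energy functional follows exactly, as does the response in the random phase approximation. The expansion at fixed mean density is proved to converge, with an explicit error bound that is uniform in the wavenumber. In the ground state, $\chi_0^{(1,3)}(q)$ is an elementary function with a simple pole at twice the Fermi wavenumber. This pole explains the sign change reported in Kohn-Sham simulations and cannot be reproduced by any functional of the Wang-Teter form.
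\end{abstract}

\maketitle

\section{Introduction}

The response of the uniform electron gas (UEG) to a static harmonic potential is a basic input to density functional theory (DFT) and a standard target of quantum Monte Carlo simulations \cite{Moroni,Dornheim}. Beyond the linear regime, it is described by the functions $\chi^{(m,l)}(q)$, which give the contribution of order $l$ in the amplitude to the $m$th harmonic of the density. Their ideal counterparts $\chi_0^{(m,l)}$ play the role that the Lindhard function $\chi_0$ plays in linear response.

The diagonal functions, $l=m$, are comparatively well understood. Mikhailov expressed them through $\chi_0$ for $m=2,3$ \cite{Mikhailov}. Tolias \emph{et al.} reached $m=5$ and conjectured the general form \cite{Tolias}. The quadratic response for general wavevectors is known in the ground state \cite{Lloyd} and has recently been treated at arbitrary temperature \cite{Svensson}. For the off-diagonal functions, $l>m$, both kinetic theory \cite{Tolias} and Green's function theory \cite{Vorberger} led to divergent terms, and the problem was left open. This concerns even $\chi_0^{(1,3)}$, the leading correction to linear response at the driving wavevector.

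The closest earlier work is that of Moldabekov \emph{et al.} \cite{Moldabekov}. They expressed $\chi^{(1,3)}$ through third- and fourth-order derivatives of the free-energy functional, found the exact limit of $\chi_0^{(1,3)}$ for $q\to0$, and computed it at finite $q$ by Kohn-Sham DFT (KSDFT). The fourth-order kernel in their formula remained unknown. Their approximation, which uses Thomas-Fermi (TF) kernels, misses the non-monotonic structure seen at low temperature.

In this work, we solve the static ideal problem for all $m$ and $l$. The general solution is given by Eqs.~\eqref{eq:rec}, \eqref{eq:main} and \eqref{eq:lagrange}, and the closed form of $\chi_0^{(1,3)}$ by Eq.~\eqref{eq:chi13}. The same solution proves the conjecture of Ref.~\cite{Tolias} in the static case and supplies the kernel missing from Ref.~\cite{Moldabekov}. We also treat two non-parallel modes, and we prove that the response series converges for the ideal gas and in the random phase approximation (RPA).

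Several of the tools are classical. The reduction of fermion loops to loops with fewer vertices was developed in Refs.~\cite{Brovman,Neumayr}, and fourth-order loops at finite temperature appear in the theory of weak crystallization \cite{Martin}. Simplex integrals of the type used in Sec.~\ref{s:gen} are familiar from heat-kernel perturbation theory \cite{Barvinsky}. The differential equation for the diagonal resolvent is the one underlying the Gelfand-Dikii recursion \cite{Gelfand}. Here it is solved in powers of the amplitude, with the full wavenumber dependence retained.

Section~\ref{s:theory} contains the derivations. In Sec.~\ref{s:appl}, we check the result in known limits, evaluate it in the ground state, and draw a consequence for orbital-free DFT. Section~\ref{s:concl} gives the conclusions and the remaining open points.

\section{Theory}\label{s:theory}

\subsection{General Framework}\label{s:gen}

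We use Hartree atomic units with $k_B=1$ and consider unpolarized electrons in the thermodynamic limit at $T>0$. Let $f(E)=[1+e^{(E-\mu)/T}]^{-1}$ and $E_{\vec p}=p^2/2$. The density of the uniform ideal gas and its derivative with respect to the chemical potential are
\begin{equation}\label{eq:nu}
\nu(\mu)=2\int\frac{\dd^3p}{(2\pi)^3}f(E_{\vec p}),\qquad
\nu'(\mu)=\frac1{\pi^2}\int_0^\infty \dd p\,f(E_{\vec p}).
\end{equation}

Consider a real periodic potential $u(\vec r)=\sum_{\vec k}u_{\vec k}e^{i\vec k\cdot\vec r}$, with the norm $\|u\|=\sum_{\vec k}|u_{\vec k}|$. At fixed $\mu$, the density is $2\langle\vec r|f(H)|\vec r\rangle$, where $H=-\nabla^2/2+u$. For $\|u\|<b<\pi T$, let $C$ be the counterclockwise boundary of the half-strip $\mathrm{Re}\,E>-b$, $|\mathrm{Im}\,E|<b$. It encloses the spectrum of $H$ and no pole of $f$, so that
\begin{equation}
f(H)=\frac1{2\pi i}\oint_C\dd E\,f(E)\,(E-H)^{-1}.
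\end{equation}
On $C$, the free resolvent has operator norm at most $1/b$. The diagonal of the Born term of order $l\ge1$ is therefore bounded by $\|u\|^lb^{1-l}/(2\pi\,\mathrm{Re}\,\kappa)$. Here $\kappa=\sqrt{-2E}$ with $\mathrm{Re}\,\kappa>0$, and $1/(2\pi\,\mathrm{Re}\,\kappa)$ is the squared $L^2$ norm of the free kernel $e^{-\kappa r}/(2\pi r)$. Since $f$ decays exponentially along $C$, the series can be integrated term by term. The Fourier coefficients of the induced density are
\begin{align}
\Delta n_{\vec k}&=\sum_{l\ge1}\ \sum_{\vec k_1+\dots+\vec k_l=\vec k}
J(\vec P_0,\dots,\vec P_l)\,u_{\vec k_1}\cdots u_{\vec k_l},\label{eq:born}\\
J(\vec P_0,\dots,\vec P_l)&=2\int\frac{\dd^3p}{(2\pi)^3}\,
f[E_{\vec p+\vec P_0},\dots,E_{\vec p+\vec P_l}],\label{eq:J}
\end{align}
where $\vec P_0=0$ and $\vec P_i=\vec k_1+\dots+\vec k_i$. Square brackets denote divided differences \cite{deBoor}. They are symmetric in their nodes and obey
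\begin{equation}\label{eq:dd}
(a-a')\,f[a,a',\dots]=f[a,\dots]-f[a',\dots],
\end{equation}
while $r+1$ equal nodes give $f^{(r)}(a)/r!$.

The Hermite-Genocchi formula \cite{deBoor} states that $f[a_0,\dots,a_l]=\int_{S_l}\dd^l\alpha\,f^{(l)}(\sum_i\alpha_ia_i)$. The simplex $S_l=\{\alpha_i\ge0,\ \sum_{i=0}^l\alpha_i=1\}$ has volume $1/l!$. Completing the square in $\vec p$, we find
\begin{equation}\label{eq:simplex}
J=(-1)^l\int_{S_l}\dd^l\alpha\ \nu^{(l)}(\mu-Q),\qquad
Q=\frac12\sum_{i<j}\alpha_i\alpha_j|\vec P_i-\vec P_j|^2 .
\end{equation}
Thus $J$ is symmetric in the points $\vec P_i$, depends only on their distances, and stays finite when they coincide. Coinciding points occur in every off-diagonal response. They produce infinities only if the divided difference is split into its separate fractions.

\subsection{Formulation for a One-Dimensional Perturbation}

For the perturbation $2A\cos qx$ at fixed mean density $n$, we follow Refs.~\cite{Tolias,Moldabekov} and write
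\begin{equation}
\Delta n(x)=2\sum_{m\ge1}\rho(mq)\cos mqx,\qquad
\rho(mq)=\sum_l\chi^{(m,l)}(q)A^l .
\end{equation}
Only $l=m,m+2,\dots$ contribute, and $\chi^{(m)}\equiv\chi^{(m,m)}$. The ideal coefficients at fixed $\mu$ are denoted by $\chi_\mu^{(m,l)}$. They include $m=0$, which describes the change of the mean density.

It is useful to allow any trigonometric polynomial $u(x)=\sum_ju_je^{ijqx}$. Let $G=(-\partial_x^2/2+u-E)^{-1}$ and $g(x,E)=G(x,x)$. Integration over the transverse momenta gives
\begin{equation}\label{eq:L}
n(x)=\mathcal L[g]\equiv\frac{i}{2\pi}\oint_C\dd E\,\Phi(E)\,g(x,E),\qquad
\Phi(E)=\frac T\pi\ln\left[1+e^{(\mu-E)/T}\right].
\end{equation}
The function $\Phi$ is analytic for $|\mathrm{Im}\,E|<\pi T$, and the Born series converges on $C$ as before. Because $\Phi$ depends on $E-\mu$, integration by parts shows that $\partial_\mu\mathcal L[\varphi]=\mathcal L[\partial_E\varphi]$.

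Let $g_m^{(l)}$ be the $m$th Fourier coefficient of $g$ at order $l$ in $u$, with $g_m^{(0)}=\delta_{m0}/\kappa$. Up to a constant, $g$ is a product of two solutions of $\psi''=2(u-E)\psi$. Differentiating three times gives $g'''=8(u-E)g'+4u'g$, or
\begin{equation}\label{eq:gm}
m\,(8E-m^2q^2)\,g_m^{(l)}=4\sum_j(2m-j)\,u_j\,g_{m-j}^{(l-1)} .
\end{equation}

Equation~\eqref{eq:gm} does not determine $g_0^{(l)}$, which every off-diagonal response requires. To find it, we replace $u$ by $\lambda u$ and use
\begin{equation}
\partial_\lambda g(x)=-\int\dd x'\,G(x,x')\,u(x')\,G(x',x).
\end{equation}
We average over one period in $x$. Periodicity allows us to exchange the ranges of $x$ and $x'$, and $G^2=\partial_EG$ then gives
\begin{equation}\label{eq:g0}
l\,g_0^{(l)}=-\partial_E\sum_ju_j\,g_{-j}^{(l-1)} .
\end{equation}
Equations~\eqref{eq:gm} and \eqref{eq:g0} form a closed linear recursion.

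To solve it, we introduce
\begin{equation}
y_j=y_{-j}=\frac1{8E-j^2q^2},\qquad
\D=4y_0+8\sum_{j\ge0}y_j^2\frac{\partial}{\partial y_j}.
\end{equation}
Since $\partial_Ey_j=-8y_j^2$ and $\partial_E\kappa^{-1}=-4y_0/\kappa$, every polynomial $R$ in the $y_j$ satisfies $\partial_E(R/\kappa)=-(\D R)/\kappa$. By induction, $\kappa g_m^{(l)}$ is a homogeneous polynomial of degree $l$ in the $y_j$.

It remains to apply $\mathcal L$ to a monomial. At first order, Eq.~\eqref{eq:gm} gives the Lindhard function. As a function of the squared wavenumber $s$, it reads
\begin{equation}\label{eq:X}
X(s)\equiv\chi_0(\sqrt s)=4\,\mathcal L\left[\frac1{\kappa\,(8E-s)}\right].
\end{equation}
The divided difference of $1/(8E-s)$ at the nodes $s_1,\dots,s_l$ is $\prod_i1/(8E-s_i)$, also when nodes repeat. As $|8E-s|\ge8b$ on $C$ for $s\ge0$, it can be taken under the integral. With the notation $\av R=4\mathcal L[R/\kappa]$, we therefore have
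\begin{equation}\label{eq:rule}
\av{y_{j_1}\cdots y_{j_l}}=X[j_1^2q^2,\dots,j_l^2q^2],\qquad
\partial_\mu\av R=-\av{\D R}.
\end{equation}

\subsection{Response of order $l$ at the harmonic $\vec k=m\vec q$}

We now set $u_{\pm1}=A$ and $g_{\pm m}^{(l)}=4A^lR_{m,l}/\kappa$. Equations~\eqref{eq:gm} and \eqref{eq:g0} become
\begin{equation}\label{eq:rec}
R_{m,l}=\frac{4y_m}{m}\Big[(2m-1)R_{m-1,l-1}+(2m+1)R_{m+1,l-1}\Big]\quad(m\ge1),\qquad
R_{0,l}=\frac2l\,\D R_{1,l-1},
\end{equation}
with $R_{m,0}=\delta_{m0}/4$. The response at fixed chemical potential is
\begin{equation}\label{eq:main}
\boxed{\ \chi_\mu^{(m,l)}(q)=\av{R_{m,l}}\ }
\end{equation}
for all $m$, all $l\ge1$ and all $T>0$. By induction, $R_{m,l}$ has non-negative rational coefficients and contains only $y_j$ with $j\le(l+m)/2$. Hence $\chi_\mu^{(m,l)}$ is a positive combination of divided differences of the Lindhard function at the wavenumbers $0,q,\dots,(l+m)q/2$.

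The coefficients obey a sum rule. At $q=0$, Eqs.~\eqref{eq:gm} and \eqref{eq:g0} are solved by the TF expression $(\kappa^2+2u)^{-1/2}=\kappa^{-1}(1-8y_0u)^{-1/2}$. Its binomial expansion gives
\begin{equation}\label{eq:sum}
R_{m,l}(1,\dots,1)=2^{l-2}\binom{2l}{l}\binom{l}{(l+m)/2}.
\end{equation}

To keep the mean density fixed, we regard all coefficients as functions of $\nu=\nu(\mu)$, which is possible because $\nu'=-\chi_0(0)>0$. Define $\rho_\mu=\sum_l\av{R_{m,l}}A^l$ and $\eta=\sum_{l\ge2}\av{R_{0,l}}A^l$. The condition on the mean density is $\nu+\eta(\nu)=n$, and Lagrange's reversion formula yields
\begin{equation}\label{eq:lagrange}
\rho(mq)=\left[\rho_\mu+\sum_{r\ge1}\frac{(-1)^r}{r!}\,
\partial_\nu^{\,r-1}\big(\eta^r\,\partial_\nu\rho_\mu\big)\right]_{\nu=n},\qquad
\partial_\nu\av R=\frac{\av{\D R}}{\chi_0(0)} .
\end{equation}
Since $\eta=\mathcal O(A^2)$, only finitely many terms enter at each order. Every $\chi_0^{(m,l)}$ is thus a finite expression in the unperturbed Lindhard function and its wavenumber derivatives, and no integration is left.

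The two lowest orders at each harmonic can be written for general $m$. For $l=m$, only the first term in the bracket of Eq.~\eqref{eq:rec} contributes, so that
\begin{equation}\label{eq:Rmm}
R_{m,m}=2^{m-2}\binom{2m}{m}\,y_1y_2\cdots y_m .
\end{equation}
The nodes are distinct, and $\prod_{i\ne j}(j^2-i^2)=(-1)^{m-j}(m-j)!\,(m+j)!/(2j^2)$ for $1\le i,j\le m$. This gives
\begin{equation}\label{eq:diag}
\chi_0^{(m)}(q)=\frac{2^{m-1}}{(m!)^2\,q^{2m-2}}\sum_{j=1}^m(-1)^{m-j}j^2\binom{2m}{m-j}\chi_0(jq).
\end{equation}
For $m=2$, we recover Mikhailov's $\chi_0^{(2)}=2[\chi_0(2q)-\chi_0(q)]/q^2$. For general $m$, Eq.~\eqref{eq:diag} proves the static case of the form conjectured in Ref.~\cite{Tolias} and gives its coefficients explicitly.

For $l=m+2$, we start from $R_{0,2}=\D y_1=4y_0y_1+8y_1^2$. Each step in $m$ adds one term, because $R_{m+1,m+1}=4(2m+1)y_{m+1}R_{m,m}/(m+1)$. The result is
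\begin{align}
R_{m,m+2}&=16R_{m,m}\left[y_0y_1+2y_1^2+\sum_{j=1}^m\frac{(2j+1)^2}{j(j+1)}\,y_jy_{j+1}\right],\label{eq:Roff}\\
\chi_0^{(m,m+2)}(q)&=\av{R_{m,m+2}}-\frac{\av{R_{0,2}}\av{\D R_{m,m}}}{\chi_0(0)} .\label{eq:off}
\end{align}
The quintic response at the first harmonic is worked out in the Appendix.

\subsection{Cubic response at the first harmonic $\vec k=\vec q$}

For $m=1$, Eq.~\eqref{eq:Roff} reads $R_{1,3}=16y_0y_1^2+32y_1^3+72y_1^2y_2$. With $s=q^2$, Eq.~\eqref{eq:dd} gives
\begin{equation}
X[0,s,s]=\frac{X'(s)-X[0,s]}{s},\qquad
X[s,s,s]=\frac{X''(s)}2,\qquad
X[s,s,4s]=\frac{X[s,4s]-X'(s)}{3s},
\end{equation}
and therefore
\begin{align}
\av{R_{1,3}}&=16X''(s)-\frac{8X'(s)}s+\frac{8\,[X(4s)-3X(s)+2X(0)]}{s^2},\\
\av{R_{0,2}}&=-\partial_\mu\chi_0(q)=8X'(s)+\frac{4\,[X(s)-X(0)]}{s}.\label{eq:dmu}
\end{align}
We insert these into Eq.~\eqref{eq:off} and use $X'=\chi_0'/(2q)$ and $X''=\chi_0''/(4q^2)-\chi_0'/(4q^3)$. Primes on $\chi_0$ denote derivatives with respect to $q$. We arrive at
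\begin{equation}\label{eq:chi13}
\boxed{\begin{aligned}
\chi_0^{(1,3)}(q)={}&\frac{4\chi_0''(q)}{q^2}-\frac{8\chi_0'(q)}{q^3}
+\frac{8\,[\chi_0(2q)-3\chi_0(q)+2\chi_0(0)]}{q^4}\\
&-\frac{16\,[\chi_0(q)+q\chi_0'(q)-\chi_0(0)]^2}{q^4\,\chi_0(0)},
\end{aligned}}
\end{equation}
which is exact for all wavenumbers and all $T>0$.

The first line is the response at fixed $\mu$. Within it, the term $72y_1^2y_2$ of $R_{1,3}$ passes through the second harmonic, and the other two terms pass through the zeroth harmonic. The second line is non-negative and comes from the shift of the chemical potential that restores the particle number.

\subsection{Cubic response at the first harmonic in the presence of a second mode}

Next, we take $u=2A\cos(\vec q\cdot\vec r)+2B\cos(\vec k\cdot\vec r)$ with any $\vec k\ne0,\pm\vec q$. We seek the term $Z_0(\vec q,\vec k)AB^2$ in $\rho(\vec q)$. The six orderings of $(\vec q,\vec k,-\vec k)$ in Eq.~\eqref{eq:born} give four triangles with a doubled vertex and two congruent parallelograms. The second mode also shifts the chemical potential by $-B^2\partial_\mu\chi_0(k)/\chi_0(0)$. Hence
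\begin{equation}\label{eq:Zstart}
Z_0=2J(0,0,\vec q,\vec k)+2J(0,0,\vec q,-\vec k)+2J(0,\vec q,\vec k,\vec q+\vec k)
-\frac{\partial_\mu\chi_0(q)\,\partial_\mu\chi_0(k)}{\chi_0(0)} .
\end{equation}

Let $Y(s_1,s_2,s_3)$ be the three-point function $J$ as a function of the squared sides of its triangle. By Eq.~\eqref{eq:born}, it is the ideal static quadratic response \cite{Lloyd,Svensson}, normalized so that $Y(q^2,q^2,4q^2)=\chi_0^{(2)}(q)$. We write $Y_\pm=Y(q^2,k^2,|\vec q\pm\vec k|^2)$ and $\partial_i=\partial/\partial s_i$.

For the parallelogram, we use the identity $(E_{\vec p}-E_{\vec p+\vec q})+(E_{\vec p+\vec q+\vec k}-E_{\vec p+\vec k})=\vec q\cdot\vec k$. Applying Eq.~\eqref{eq:dd} to both differences gives
\begin{equation}\label{eq:para}
(\vec q\cdot\vec k)\,J(0,\vec q,\vec k,\vec q+\vec k)=2\,(Y_+-Y_-).
\end{equation}

For the doubled vertex, let $Q$ belong to the triangle $(0,\vec q,\vec k)$. Equation~\eqref{eq:simplex} gives
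\begin{equation}
J(0,0,\vec q,\vec k)=-\int_{S_2}\dd^2\alpha\,\alpha_0\,\nu'''(\mu-Q),\qquad
\partial_iY_-=-\frac12\int_{S_2}\dd^2\alpha\,\alpha_0\alpha_i\,\nu'''(\mu-Q)\quad(i=1,2).
\end{equation}
With $\alpha_0=1-\alpha_1-\alpha_2$, we have $\partial Q/\partial\alpha_1=q^2/2-\alpha_1q^2-\alpha_2\,\vec q\cdot\vec k$. We integrate $\partial[\alpha_0\nu''(\mu-Q)]/\partial\alpha_1$ over $S_2$. Only the edge $\alpha_1=0$ contributes a boundary term, which equals $\partial_\mu\chi_0(k)/2$. This yields
\begin{equation}\label{eq:ibp}
q^2J(0,0,\vec q,\vec k)=2Y_-+\partial_\mu\chi_0(k)+4q^2\partial_1Y_-+4(\vec q\cdot\vec k)\,\partial_2Y_- .
\end{equation}

Combining Eqs.~\eqref{eq:Zstart}, \eqref{eq:para} and \eqref{eq:ibp}, we obtain
\begin{equation}\label{eq:Z}
Z_0=\frac4{q^2}\sum_\pm\Big[Y_\pm+2q^2\partial_1Y_\pm\mp2(\vec q\cdot\vec k)\,\partial_2Y_\pm\Big]
+\frac{4\,(Y_+-Y_-)}{\vec q\cdot\vec k}
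+\left[\frac4{q^2}-\frac{\partial_\mu\chi_0(q)}{\chi_0(0)}\right]\partial_\mu\chi_0(k).
\end{equation}
For perpendicular modes, the second term is replaced by its limit $16\,\partial_3Y$. The cubic coupling of two modes is thus fixed by the linear and quadratic responses and their first derivatives.

\subsection{Fourth-order kernel and interacting electrons}

In the framework of Ref.~\cite{Moldabekov}, the kernel $\K^{(l)}$ is the coefficient of $(\Delta n)^{l-1}$ in the expansion of $\delta F/\delta n$, including the Taylor factor $1/(l-1)!$. We abbreviate $\K^{(4)}=\K^{(4)}(\vec q|\vec q,\vec q,-\vec q)$ and $\K^{(3)}=\K^{(3)}(2\vec q|\vec q,\vec q)$. The latter equals $\K^{(3)}(\vec q|2\vec q,-\vec q)$ by the symmetry of functional derivatives. Equations (39) and (60) of that work state that
\begin{equation}\label{eq:source}
\chi^{(2)}=\K^{(3)}\chi(q)^2\chi(2q),\qquad
\chi^{(1,3)}=\chi(q)^4\left[3\K^{(4)}+2\big(\K^{(3)}\big)^2\chi(2q)\right].
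\end{equation}
Here $\chi$ is the linear response, and each kernel is the sum of a non-interacting part $\K_s$ and an exchange-correlation (XC) part $\K_{\rm xc}$.

For the ideal gas, the first relation gives $\K_s^{(3)}=\chi_0^{(2)}/[\chi_0(q)^2\chi_0(2q)]$. The second now determines the fourth-order kernel,
\begin{equation}\label{eq:K4}
\K_s^{(4)}=\frac1{3\chi_0(q)^4}\left[\chi_0^{(1,3)}(q)-\frac{2\,[\chi_0^{(2)}(q)]^2}{\chi_0(2q)}\right],
\end{equation}
entirely in terms of the Lindhard function.

With interactions, we set $U(k)=4\pi/k^2+\K_{\rm xc}^{(2)}(k)$, $\varepsilon=1-U\chi_0$ and $W=U/\varepsilon$. Then $\chi=\chi_0/\varepsilon=\chi_0+\chi_0^2W$. Inserting Eq.~\eqref{eq:K4} into Eq.~\eqref{eq:source} gives
\begin{equation}\label{eq:int}
\chi^{(1,3)}(q)=\frac{\chi_0^{(1,3)}(q)+2W(2q)\,[\chi_0^{(2)}(q)]^2}{\varepsilon(q)^4}
+\chi(q)^4\left[3\K_{\rm xc}^{(4)}+2\chi(2q)\,\K_{\rm xc}^{(3)}\big(2\K_s^{(3)}+\K_{\rm xc}^{(3)}\big)\right].
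\end{equation}
Only XC kernels remain unknown. For $U=4\pi/k^2$, the first term is the complete RPA result.

\subsection{Convergence of the expansion}

At fixed $\mu$, the ideal series converges for $2|A|<\pi T$ by Sec.~\ref{s:gen}. We now treat fixed mean density, for the ideal gas and the RPA together, and for any periodic external potential $v$ with zero mean and finite $\|v\|$.

We choose $\mu$ such that $\nu(\mu)=n$, and let $u$ be the sum of the external and Hartree potentials minus the shift of the chemical potential. Let $N_{\vec k}[u]$ collect the terms with $l\ge2$ in Eq.~\eqref{eq:born}. Self-consistency and the condition $\Delta n_0=0$ read
\begin{equation}\label{eq:fix}
u_{\vec k}=\frac{v_{\vec k}}{\varepsilon(k)}+W(k)\,N_{\vec k}[u],\qquad W(0)=\frac1{\nu'} .
\end{equation}
For $k\ne0$, the ideal gas has $\varepsilon=1$ and $W=0$. In the RPA, $\varepsilon\ge1$, and $W$ is continuous, tends to $1/\nu'$ for $k\to0$, and vanishes at infinity. Thus $w=\nu'\sup_kW(k)\ge1$ is finite and depends only on $n$ and $T$, with $w=1$ for the ideal gas.

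Equation~\eqref{eq:fix} determines $u$ order by order in $v$. For a harmonic $v$, each order is a trigonometric polynomial in $x$. Equations~\eqref{eq:gm}, \eqref{eq:g0} and \eqref{eq:rule} therefore also give every RPA function $\chi^{(m,l)}$ in closed form.

To bound the series, we use the identity
\begin{equation}
f_{\mu+Tt}-f_\mu=f_\mu(1-f_\mu)\,\frac{2\tanh(t/2)}{1+(2f_\mu-1)\tanh(t/2)} .
\end{equation}
Since $|2f_\mu-1|\le1$, the Taylor coefficients of the fraction are bounded in modulus by those of
\begin{equation}
M(t)=\frac{2\tan(t/2)}{1-\tan(t/2)}=\sec t+\tan t-1=\sum_{l\ge1}M_lt^l,\qquad M_1=1 .
\end{equation}
Using $f(1-f)=T\partial_\mu f$ and integrating over momenta, we get $|\nu^{(l)}|/l!\le M_lT^{1-l}\nu'$ at every chemical potential. By Eq.~\eqref{eq:nu}, $\nu'$ increases with $\mu$. As $Q\ge0$, Eq.~\eqref{eq:simplex} then implies, for all wavevectors,
\begin{equation}\label{eq:Jbound}
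|J(\vec P_0,\dots,\vec P_l)|\le M_l\,T^{1-l}\,\nu'(\mu).
\end{equation}

Let $u^{(l)}$ be the part of $u$ of order $l$ in $v$, and let $a=\|v\|/T$. By induction in Eq.~\eqref{eq:fix}, $\|u^{(l)}\|/T$ is at most the term of order $a^l$ in the formal solution of
\begin{equation}\label{eq:major}
t=a+w\,[M(t)-t].
\end{equation}
Since $M'(t)=1/(1-\sin t)$, the function $t-w[M(t)-t]$ has its maximum on $[0,\pi/2)$ at $t_*=\arcsin[1/(1+w)]$. There $M(t_*)=\sqrt{1+2/w}-1<1$, and the maximum is
\begin{equation}
a_*=(1+w)\arcsin\frac1{1+w}+w-\sqrt{w(w+2)}>0 .
\end{equation}

For $a\le a_*$, the iterates of Eq.~\eqref{eq:major} that start from $t=0$ never exceed $t_*$. The $r$th iterate is a series in $a$ with non-negative coefficients and agrees with the formal solution through order $r$. It follows that $\sum_l\|u^{(l)}\|\le Tt_*<\pi T$, so Eq.~\eqref{eq:born} applies and the sum solves Eq.~\eqref{eq:fix}. The free energy is strictly convex in the density in both cases, so this solution is the equilibrium state.

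By Eq.~\eqref{eq:Jbound}, the series for $\Delta n$ is majorized by $\nu'TM(t(a))$, which is less than $\nu'T$ at $a=a_*$. The error after order $r$ therefore satisfies
\begin{equation}\label{eq:error}
\Big\|\Delta n-\sum_{l\le r}\Delta n^{(l)}\Big\|\le\nu'T\left(\frac{\|v\|}{a_*T}\right)^{r+1}
\qquad\text{for }\|v\|\le a_*T .
\end{equation}
For the ideal gas, $a_*=\pi/3+1-\sqrt3$. The harmonic series at fixed density thus converges for $|A|\le0.157\,T$, at every wavenumber and degeneracy. This condition is sufficient, and we do not claim that it is sharp.

\section{Applications}\label{s:appl}

\subsection{Long- and short-wavelength limits}

For $l=1$, Eq.~\eqref{eq:simplex} gives $X(0)=-\nu'$, $X'(0)=\nu''/12$ and $X''(0)=-\nu'''/120$. For $q\to0$, we have $\av{R_{1,3}}\to60X''(0)$ and $\av{R_{0,2}}\to12X'(0)$, so that
\begin{equation}\label{eq:q0}
\chi_0^{(1,3)}(q\to0)=-\frac{\nu'''}2+\frac{(\nu'')^2}{\nu'} .
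\end{equation}
This agrees with Eq.~\eqref{eq:source} evaluated with TF kernels, which is the limit found in Ref.~\cite{Moldabekov}.\footnote{The Appendix of Ref.~\cite{Moldabekov} omits the factor 3 in front of $\K^{(4)}_{\rm TF}$ that appears in its main text.} In the classical limit, the two terms are $-n/(2T^3)$ and $n/T^3$. The shift of the chemical potential then reverses the sign of the response.

For $q\to\infty$, we use $\chi_0(q)\simeq-4n/q^2$. The terms proportional to $\chi_0(0)/q^4$ cancel in Eq.~\eqref{eq:chi13}, and we are left with
\begin{equation}\label{eq:qinf}
\chi_0^{(1,3)}(q)\simeq(-96-64+88+128)\frac n{q^6}=\frac{56\,n}{q^6}.
\end{equation}
This can be checked independently. The lowest Mathieu eigenvalue \cite{DLMF} gives the single-particle energy $E_0=-4A^2/q^2+28A^4/q^6+\dots$. The Hellmann-Feynman relation $\rho(q)=(n/2)\,\dd E_0/\dd A$ then reproduces Eq.~\eqref{eq:qinf}. Moreover, Eq.~\eqref{eq:K4} tends to $q^2/(6n^3)$, which is the kernel of the von Weizs\"acker functional.

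\subsection{Cubic response $\chi_0^{(1,3)}(q)$ in the ground state}

For $T\to0$ and $q\ne2q_F$, the Lindhard function and its derivatives tend to their ground-state values. With $z=q/(2q_F)$, we have $\chi_0=-(q_F/\pi^2)L(z)$, where
\begin{equation}
L(z)=\frac12+\frac{1-z^2}{4z}\Lambda,\qquad \Lambda=\ln\left|\frac{1+z}{1-z}\right| .
\end{equation}
Using $(zL)'=1-z\Lambda/2$ and $(zL)''=-\Lambda/2-z/(1-z^2)$ in Eq.~\eqref{eq:chi13}, we find
\begin{equation}\label{eq:T0}
\chi_0^{(1,3)}(q)=\frac{q_F}{\pi^2q^4}\left[\frac{4z^2}{1-z^2}+4z^2\Lambda^2-6z\Lambda+8L(z)-8L(2z)\right].
\end{equation}

In units of $1/(\pi^2q_F^3)$, this function equals $3/2$ at $q=0$. It rises to $4/3+\ln^23\approx2.54$ at $q=q_F$, where the term $L(2z)$ gives it an infinite positive slope. At $q=1.2\,q_F$ it has fallen to $2.29$, so there is a maximum in between. Near $2q_F$, it has a simple pole,
\begin{equation}\label{eq:pole}
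\chi_0^{(1,3)}(q)\simeq\frac1{4\pi^2q_F^2\,(2q_F-q)},
\end{equation}
with corrections of order $\ln^2|1-z|$. The values at $1.9\,q_F$ and $2.1\,q_F$ are $5.26$ and $-0.15$. At $T>0$, the pole is smoothed out, since $J$ is then finite.

At $T=0.01\,E_F$, the KSDFT simulations of Ref.~\cite{Moldabekov} show peaks near $q_F$ and $1.85\,q_F$, a sign change near $2q_F$, and a negative minimum near $2.1\,q_F$. Equation~\eqref{eq:T0} accounts for this sequence. It identifies the last three features as the smoothed pole, sampled with the wavenumber spacing $0.1\,q_F$ of that simulation cell. This comparison is with the reported features only, not with the individual data points.

\subsection{A constraint on non-interacting functionals}

At $q=2q_F$, the ground-state Lindhard function equals $-q_F/(2\pi^2)$, and the second term of Eq.~\eqref{eq:K4} is bounded. The exact kernel therefore has a pole,
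\begin{equation}\label{eq:Kpole}
\K_s^{(4)}\simeq\frac{4\pi^6}{3q_F^6\,(2q_F-q)} .
\end{equation}

Consider a functional made of a smooth semilocal part and finitely many terms
\begin{equation}
\iint\dd\vec r\,\dd\vec r'\,\phi_1\big(n(\vec r)\big)\,\omega(|\vec r-\vec r'|)\,\phi_2\big(n(\vec r')\big).
\end{equation}
Here $\phi_1$ and $\phi_2$ are smooth, and $\omega$ depends on the mean density only and has a locally bounded Fourier transform. The Wang-Teter functional \cite{WT} belongs to this class. For $n=n_0+2\rho\cos qx$, the term of order $\rho^4$ is a polynomial in $q$ plus a linear combination of $\omega(0)$, $\omega(q)$ and $\omega(2q)$ with constant coefficients. It is bounded near $2q_F$, in contradiction with Eq.~\eqref{eq:Kpole}. No choice of $\phi_1$, $\phi_2$ and $\omega$ can thus reproduce the exact ground-state response through cubic order.

\section{Conclusions and Outlook}\label{s:concl}

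We have determined all static response functions of the harmonically perturbed ideal UEG. The off-diagonal ones require two ingredients that the diagonal ones do not: the relation \eqref{eq:g0} for the zeroth harmonic and the shift of the chemical potential. With these included, every coefficient is finite at $T>0$ and follows algebraically from the Lindhard function. The same holds in the RPA, and Eq.~\eqref{eq:error} bounds the truncation error in both cases.

For orbital-free DFT, Eq.~\eqref{eq:K4} provides an exact fourth-order constraint at every wavenumber and temperature. For the interacting gas, Eq.~\eqref{eq:int} separates the known part of the cubic response from the XC part. Together with Eq.~\eqref{eq:source}, it allows $\K_{\rm xc}^{(4)}$ to be extracted from quantum Monte Carlo results for $\chi$, $\chi^{(2)}$ and $\chi^{(1,3)}$. The XC kernels themselves, the sharp radius of convergence, and the off-diagonal response at finite frequency are not determined here.

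\appendix*
\section{Quintic response at the first harmonic}

Continuing the recursion \eqref{eq:rec} from $R_{1,3}$ and $R_{3,3}=40y_1y_2y_3$, we find
\begin{align}
R_{2,4}&=96y_0y_1^2y_2+192y_1^3y_2+432y_1^2y_2^2+400y_1y_2^2y_3,\\
R_{0,4}&=96y_0^2y_1^2+192y_0y_1^3+144y_0y_1^2y_2+384y_1^4+576y_1^3y_2+288y_1^2y_2^2,\\
R_{1,5}&=4y_1\,(R_{0,4}+3R_{2,4}).
\end{align}
Their coefficients add up to $1120$, $1680$ and $20160$, as Eq.~\eqref{eq:sum} requires. We also have $\D R_{1,3}=2R_{0,4}$, $\D y_0=12y_0^2$ and $\D R_{0,2}=48y_0^2y_1+64y_0y_1^2+128y_1^3$. The terms $r=1,2$ of Eq.~\eqref{eq:lagrange} then give
\begin{equation}
\chi_0^{(1,5)}(q)=\av{R_{1,5}}-\frac{3\av{R_{0,2}}\av{R_{0,4}}}{\chi_0(0)}
+\frac{3\av{R_{0,2}}^2\av{\D R_{0,2}}}{2\chi_0(0)^2}
-\frac{6\av{R_{0,2}}^3\av{y_0^2}}{\chi_0(0)^3}.
\end{equation}
In the classical long-wavelength limit, the four terms are $-1/12$, $3/4$, $-3/2$ and $1/2$ in units of $n/T^5$. Their sum, $-1/3$, is the fifth-order coefficient of the barometric result $\rho(q)=-nI_1(2A/T)/I_0(2A/T)$.

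\end{document}
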